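\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\bb}{\mathbf}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nrd}{Nrd}
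\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spec}{sp}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $G$ be the group of rational points of a connected linear algebraic group over a local field of any characteristic. We show that the Fourier algebra of $G$ contains all Fourier-Stieltjes functions vanishing at infinity if and only if there are finitely many non-compact closed normal subgroups such that each irreducible representation is trivial on one of them or square integrable. This is a converse to a criterion of Knudby. Over non-archimedean fields we also give an equivalent condition on double cosets, and we show that it forces amenability.

As an application, we find all proper parabolic subgroups of absolutely almost simple groups over local fields for which the two algebras agree. Outside characteristics $2$ and $3$ they are exactly those in groups of rank one. In characteristic $2$ some groups of rank one drop out, and in characteristics $2$ and $3$ there are examples of rank two.
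\end{abstract}

\title{Fourier Algebras of Parabolic Subgroups over Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Eymard \cite{Ey} attached two Banach algebras of functions to every locally compact group $G$. The Fourier-Stieltjes algebra $B(G)$ is made up of the matrix coefficients of all unitary representations, and the Fourier algebra $A(G)$ of those of the left regular representation $\lambda_G$. The Fourier algebra lies inside the Rajchman algebra $B_0(G)=B(G)\cap C_0(G)$. We are concerned with the following case of a question studied by Knudby \cite{Kn1}.

\begin{que}\label{q1}
For which linear algebraic groups over local fields does the group $G$ of rational points satisfy
\begin{align}\label{eq:q1}
A(G)=B_0(G)\,?
\end{align}
\end{que}

Khalil \cite{Kh} proved \eqref{eq:q1} for the real $ax+b$ group. Baggett and Taylor showed that for second countable groups \eqref{eq:q1} makes $\lambda_G$ completely reducible \cite{BT2}, and that the converse fails \cite{BT1}.

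Knudby \cite[Theorem~4]{Kn1} found a sufficient condition for second countable groups of type~I: it is enough that all irreducible representations not contained in $\lambda_G$ be trivial on one fixed non-compact closed subgroup. He deduced \eqref{eq:q1} for the minimal parabolic subgroups of $\SO_0(n,1)$, $\SU(n,1)$, $\Sp(n,1)$ and $\mathrm F_{4(-20)}$ \cite[Theorem~3]{Kn1}. In \cite{Kn2} he extended the criterion to countable families of subgroups and showed that \eqref{eq:q1} fails for the minimal parabolic subgroup of $\SL_3(\R)$.

These results suggest that, among parabolic subgroups, \eqref{eq:q1} singles out rank one. Our first theorem covers all ranks and all local fields. It shows that this guess is correct precisely when the characteristic is neither $2$ nor $3$.

\begin{thm}\label{thm:parabolic}
Let $\bb G$ be an absolutely almost simple group over a local field $k$, let $\bb P$ be a proper parabolic $k$-subgroup, and put $P=\bb P(k)$. Then $A(P)=B_0(P)$ if and only if $\bb P$ is minimal and one of the following holds.
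\begin{enumerate}
\item $\bb G$ has $k$-rank one, and if $\operatorname{char}k=2$, then $\bb G$ is not of the form $\SL_2(D)/\mu_m$ with $D$ a central division algebra of degree $n\geq1$ and $m\mid n$.
\item $\operatorname{char}k=2$, and $\bb G$ is the split group $\SO_5$ or has type $B_3$ and $k$-rank two.
\item $\operatorname{char}k=3$, and $\bb G$ has type $G_2$.
\end{enumerate}
\end{thm}

For instance, over $\mathbb F_2((t))$ the Borel subgroups of $\PGL_2$ and $\SO_5$ satisfy \eqref{eq:q1}, while those of $\SL_2$ and $\Sp_4$ do not.

Behind Theorem~\ref{thm:parabolic} is an answer to Question~\ref{q1} for arbitrary connected groups. Once finitely many subgroups are allowed, Knudby's condition becomes necessary as well as sufficient, and no type~I hypothesis is needed. Over non-archimedean fields it can be expressed without reference to the unitary dual of $G$.

\begin{thm}\label{thm:general}
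Let $\bb G$ be a smooth connected linear algebraic group over a local field $k$, and put $G=\bb G(k)$. The following are equivalent.
\begin{enumerate}
\item $A(G)=B_0(G)$.
\item There are non-compact closed normal subgroups $V_1,\dots,V_r$ of $G$, $r\geq0$, such that each irreducible unitary representation of $G$ is trivial on some $V_j$ or contained in $\lambda_G$.
\end{enumerate}
If $k$ is non-archimedean, they are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{2}
\item $G$ has a closed abelian normal subgroup $V$ and non-compact closed normal subgroups $V_1,\dots,V_r\subseteq V$ with this property. Given characters $\chi,\chi'$ of $V$, both non-trivial on every $V_j$, there is a compact open subgroup $W$ of $V$ such that, for each compact open subgroup $K$ of $G$, all $g$ outside some compact set satisfy
$$
vgv'\in KgK\quad\text{for some } v,v'\in W\text{ with }\chi(v)\chi'(v')\neq1.
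$$
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:amenable}
If $k$ is non-archimedean and $G=\bb G(k)$ satisfies \eqref{eq:q1}, then $G$ is amenable.
\end{cor}

The main difficulty is in positive characteristic, where there is no exponential map and in general no Levi decomposition. We therefore avoid computing the unitary dual. Instead we prove a decay theorem for tempered representations, a variant of the theorem of Howe and Moore \cite{HM}. The subgroups $V_j$ come from a noetherian argument over a subfield of $k$, and condition (3) comes from the fact that certain volumes and degrees are powers of $p$ up to finitely many factors. The examples in Theorem~\ref{thm:parabolic} are verified along the lines of \cite{Kn1}.

Sections~\ref{sec:fourier} and~\ref{sec:algebraic} collect what we need about representations and algebraic groups. The decay theorem occupies Section~\ref{sec:decay}. Theorem~\ref{thm:general} and Corollary~\ref{cor:amenable} are proved in Section~\ref{sec:general}, and Theorem~\ref{thm:parabolic} in Section~\ref{sec:parabolic}. We close with some remarks in Section~\ref{sec:concluding}.

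\section{The Fourier and Rajchman algebra}\label{sec:fourier}

Topological groups are locally compact and second countable. Representations are continuous, unitary and act on separable Hilbert spaces. A representation of $G$ is \emph{$C_0$} if its coefficients vanish at infinity, \emph{subregular} if it is contained in a multiple of $\lambda_G$, and \emph{tempered} if it is weakly contained in $\lambda_G$. Induction preserves temperedness, so representations induced from amenable subgroups are tempered.

Since $B_0(G)$ is spanned by positive definite functions, \eqref{eq:q1} says exactly that every $C_0$ representation is subregular. In that case $G$ has compact center \cite[Section~5]{Kn2} and $\lambda_G$ is completely reducible \cite[Theorem~2.1]{BT2}. Every $C_0$ representation is then a direct sum of irreducible subrepresentations of $\lambda_G$, and these fall into countably many classes \cite[Corollary~6]{Kn1}.

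We use Mackey's theory \cite{Ma} in the following form. Let $V$ be a closed abelian normal subgroup of $G$. A representation $\pi$ of $G$ has a quasi-invariant spectral measure on $\hat V$, and we say that $\pi$ \emph{lies over} a set on which this measure is concentrated. If $\pi$ is irreducible, the measure is ergodic. Almost every orbit is then dense in its support, and $\pi$ lies over a single orbit if it lies over countably many, or if all orbits are locally closed.

Let $G_\chi$ be the stabilizer of $\chi\in\hat V$. A \emph{$\chi$-representation} of a group containing $V$ is one in which $V$ acts by $\chi$.
\begin{enumerate}
\item[(M1)] Induction is an equivalence from the $\chi$-representations of $G_\chi$ to the representations of $G$ over $G\chi$. If $G\chi$ is open, it maps the irreducible $\chi$-representations homeomorphically onto an open subset of $\hat G$ (see \cite{Gr}).
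\item[(M2)] We have $\lambda_G=\int^\oplus_{\hat V}\Ind_V^G\chi\,d\chi$, and its spectral measure is Haar measure. Hence $\Ind_V^G\chi$ is subregular if and only if $G\chi$ has positive measure, and then the part of $\lambda_G$ over $G\chi$ is a multiple of $\Ind_V^G\chi$.
\end{enumerate}

We first observe that Knudby's criterion holds without the type~I assumption.

\begin{prop}\label{prop:sufficient}
Let $(H_j)$ be a countable family of non-compact closed subgroups of $G$. If each irreducible representation is subregular or trivial on some $H_j$, then $A(G)=B_0(G)$.
\end{prop}
\begin{proof}
Write a $C_0$ representation $\pi$ as a direct integral of irreducible representations $\pi_x$ \cite[8.5.2]{Di}. The set of $x$ for which $\pi_x$ is trivial on $H_j$ is measurable. It is null, since $\pi$ has no non-zero $H_j$-fixed vector. So a coefficient of $\pi$ is a weak$^*$ integral of functions $\phi_x\in A(G)$ with $\int\|\phi_x\|\,dx<\infty$. As $A(G)$ is a separable closed subspace of $B(G)$, this is a Bochner integral, and its value lies in $A(G)$.
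\end{proof}

\begin{lem}\label{lem:open-orbits}
Let $V_1,\dots,V_r\subseteq V\subseteq N$ be closed normal subgroups of $G$, with $V$ central in $N$ and each $V_j$ non-compact. Suppose that for every $\chi\in\hat V$ which is non-trivial on all $V_j$,
\begin{enumerate}
\item $G\chi$ is open and $G_\chi/N$ is compact;
\item all $\chi$-representations of $N$ are multiples of one irreducible representation.
\end{enumerate}
Then $A(G)=B_0(G)$.
\end{lem}
\begin{proof}
An irreducible representation which is non-trivial on all $V_j$ lies over one of these countably many open orbits. It is therefore induced from a $\chi$-representation $\tau$ of $G_\chi$. By (1), $\tau$ is contained in $\tau\otimes\lambda_{G_\chi/N}=\Ind_N^{G_\chi}(\tau|_N)$. By (2), $\tau|_N$ is contained in a multiple of $\Ind_V^N\chi$. Now apply induction in stages, (M2) and Proposition~\ref{prop:sufficient}.
\end{proof}

The next fact is known in the theory of scattered $C^*$-algebras. We include a proof.

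\begin{lem}\label{lem:circle}
Let $\mc A$ be a separable $C^*$-algebra with only countably many classes of irreducible representations. Then no element of $\mc A$ has a circle in its spectrum.
\end{lem}
\begin{proof}
Adjoin a unit, and suppose that the polynomial hull of $\spec(T)$ contains a circle $C$. Equivalently, $\|q(T)\|\geq\max_C|q|$ for all polynomials $q$. If this holds modulo each ideal in a chain, it holds modulo the closure of their union. By Zorn's lemma we may therefore assume that it fails modulo every non-zero ideal.

By Glimm's theorem $\mc A$ is of type~I, so it has a non-zero ideal with Hausdorff spectrum \cite[Chapters~4 and~9]{Di}. This spectrum is countable and has an isolated point, which gives an ideal $I\simeq\mc K(\mc H)$. Then $\mc A$ embeds in $\mc B(\mc H)\oplus\mc A/I$. Let $X$ be the polynomial hull of $\spec(T+I)$, empty if $I=\mc A$. By the analytic Fredholm theorem, $\spec(T)\setminus X$ is discrete and closed in the connected set $\C\setminus X$. So $X\cup\spec(T)$ has connected complement and contains $C$. The set $C\setminus X$ is countable and open in $C$, hence empty. Thus $C\subseteq X$, contrary to our assumption.
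\end{proof}

\section{Algebraic groups over local fields}\label{sec:algebraic}

Fix a local field $k$, a non-trivial character $\psi$ of $k$, and $\varpi\in k$ with $0<|\varpi|<1$. If $k$ is non-archimedean, $p$ is its residue characteristic. Algebraic groups are written in bold and their groups of $k$-points in italics. Let $\bb G\subseteq\SL_d$ be smooth and connected. We use the following standard facts.

\begin{enumerate}
\item[(A1)] The Zariski closure of a set of $k$-points is generically smooth, and it is smooth if the set is a group. If $\bb X$ is a smooth irreducible variety, the $k$-points of a proper closed subvariety form a null set in the manifold $\bb X(k)$. In particular, open subsets of $G$ are empty or Zariski dense.

\item[(A2)] If $\bb G$ acts on a variety $\bb X$, the orbits of $G$ in $\bb X(k)$ are locally closed (\cite[Appendix]{BZ}, \cite[3.1.3]{Zi}). In particular, the image of $G$ under a $k$-homomorphism is closed.

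\item[(A3)] Let $\nu$ be a cocharacter over $k$ normalizing a smooth subgroup $\bb H$, and put $a=\nu(\varpi)$. There are $k$-subgroups $\bb H_+,\bb H_0,\bb H_-$, where $\bb H_0$ is the centralizer of $\nu$, the groups $\bb H_\pm$ are smooth, connected and unipotent, and $H_\pm=\{h\in H\mid a^{\pm n}ha^{\mp n}\to1\}$. Multiplication $\bb H_+\times\bb H_0\times\bb H_-\to\bb H$ is an open immersion \cite[2.1.8]{CGP}, hence an isomorphism if $\bb H$ is connected and commutative.

If $k$ is non-archimedean, the small congruence subgroups $K$ of $H$, in a basis diagonalizing $\nu$, satisfy
$$
K=K_+K_0K_-,\qquad aK_+a^{-1}\subseteq K_+,\qquad a^{-1}K_-a\subseteq K_-,
$$
where $K_\epsilon=K\cap H_\epsilon$.

\item[(A4)] Let $k$ be non-archimedean. Call $g\in G$ \emph{compact} if it lies in a compact subgroup. If $g$ is not compact, some positive power of $g$ equals $\nu(\varpi)c$, where $c$ is compact and $\nu$ is a non-trivial cocharacter of the Zariski closure of $\la g\ra$. Indeed, up to a commuting unipotent factor, a power of $g$ lies in a torus. In a torus, the compact elements and the $\nu(\varpi)$ generate a subgroup of finite index.
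\end{enumerate}

\begin{lem}\label{lem:elliptic}
Let $k$ be non-archimedean, and let $H\subseteq\SL_d(k)$ be a closed subgroup consisting of compact elements. Then $H$ is an increasing union of compact open subgroups $H_n$, and it has an open normal subgroup $H'$ of finite index such that each $H'\cap H_n$ is pro-$p$.
\end{lem}
\begin{proof}
After a finite extension of $k$, the group $H$ is block upper triangular with absolutely irreducible diagonal blocks. On each such block $H$ has bounded traces and spans the matrix algebra, so it is bounded there. We may thus assume that the diagonal blocks are invertible over the ring of integers $\mc O$. Let $H'$ be the subgroup where they are $1$ modulo the maximal ideal. Let $H_n$ be the subgroup where each block $(i,j)$ has entries in $\varpi^{-n(j-i)}\mc O$.
\end{proof}

In characteristic $p$, conditions on characters need not be Zariski closed. We remedy this by passing to the subfield $k_0=k^{p^s}$ of $p^s$-th powers, over which $k$ is finite. A set of $k$-points is \emph{$k_0$-closed} if it is Zariski closed in the $k_0$-points of the Weil restriction. The Weil restriction of $\bb G$ is again smooth and connected \cite[A.5]{CGP}, so (A1)--(A4) also apply over $k_0$.

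\begin{lem}\label{lem:closed}
Let $\operatorname{char}k=p$ and $k_0=k^{p^s}$. The set of $(c_0,\dots,c_s)\in k^{s+1}$ such that $\psi\big(\sum_ic_iy^{p^i}\big)=1$ for all $y\in k$ is $k_0$-closed.
\end{lem}
\begin{proof}
Define $\tau_i\colon k\to k$ by $\psi(cy^{p^i})=\psi(\tau_i(c)y)$ for all $y$. Then $\tau_i$ is additive and $\tau_i(b^{p^i}c)=b\tau_i(c)$. Hence $L_i(c)=\tau_i(c)^{p^i}$ is $k_0$-linear for $i\leq s$. The condition is $\sum_i\tau_i(c_i)=0$, or equivalently $\sum_iL_i(c_i)^{p^{s-i}}=0$, which is polynomial over $k_0$.
\end{proof}

In characteristic zero additive polynomials are linear, and the corresponding statement holds with $k_0=k$.

\section{Decay of matrix coefficients}\label{sec:decay}

A \emph{polynomial curve} in $G$ is a non-constant map $F\colon k\to G$ with polynomial matrix entries and $F(0)=1$. It \emph{has a fixed vector} in $\pi$ if some non-zero vector is fixed by all of $F(k)$. Since $F(k)$ is unbounded, $\pi$ is then not $C_0$ on any closed subgroup containing $F(k)$.

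The first lemma is a form of the Mautner phenomenon (compare \cite{HM,Ad}). The rescaling in its proof is the polynomial divergence argument familiar from the work of Margulis and Ratner.

\begin{lem}\label{lem:mautner}
There is an integer $M_0$, depending only on $\bb G\subseteq\SL_d$, with the following property. Suppose that $g_n\to\infty$ modulo the center of $G$ and that $\pi(g_n)\to T\neq0$ weakly. Then some polynomial curve $F$ of degree at most $M_0$ has a fixed vector in $\pi$, and each $F(y)$ is a limit of commutators $[g_n^{\pm1},x_n]$ with $x_n\in G$.
\end{lem}
\begin{proof}
Let $\rho$ be the conjugation action of $G$ on its linear span $\mc E$ in the matrix algebra. Its kernel is the center, so $\rho(g_n)\to\infty$ in $\GL(\mc E)$ by (A2). Passing to a subsequence, and replacing $g_n,T$ by $g_n^{-1},T^*$ if necessary, we have $\|\rho(g_n)\|\to\infty$.

Let $x(y)=1+\sum_{\alpha\neq0}x_\alpha y^\alpha$ be an analytic chart of $G$ at $1$, defined near $0\in k^{\dim\bb G}$. By (A1) we can choose $M_0$ so that $1$ and the $x_\alpha$ with $1\leq|\alpha|\leq M_0$ span $\mc E$. Put
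$$
b_n(\epsilon)=\max_{1\leq|\alpha|\leq M_0}|\epsilon|^{|\alpha|}\,\|\rho(g_n)x_\alpha\|.
$$
Then $b_n(1)$ is comparable to $\|\rho(g_n)\|$ for large $n$. Let $\epsilon_n=\varpi^j$, where $j\geq0$ is least with $b_n(\varpi^j)\leq1$. For large $n$ we get
$$
|\varpi|^{M_0}<b_n(\epsilon_n)\leq1,\qquad\|\rho(g_n)\|=O(|\epsilon_n|^{-M_0}),
$$
and so $\epsilon_n\to0$. For each fixed $y$ it follows that
$$
g_nx(\epsilon_ny)g_n^{-1}=1+\sum_{1\leq|\alpha|\leq M_0}\epsilon_n^{|\alpha|}\,\rho(g_n)x_\alpha\,y^\alpha+O(|\epsilon_n|).
$$
Along a subsequence this converges to a non-constant polynomial $F(y)$ with values in $G$. With $x_n=x(\epsilon_ny)\to1$ we have $F(y)=\lim[g_n,x_n]$. Taking weak limits in $\pi(g_nx_ng_n^{-1})\pi(g_n)=\pi(g_n)\pi(x_n)$ gives $\pi(F(y))T=T$. Finally, restrict $F$ to a line through $0$ on which it is non-constant.
\end{proof}

Consider the elements of $G$ acting trivially on all composition factors of the $G$-module $k^d$. Let $\bb N$ be the identity component of their Zariski closure. It is a smooth unipotent normal subgroup of $\bb G$. The next proof uses Furstenberg's argument on measures in projective space.

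\begin{lem}\label{lem:tempered}
A polynomial curve $F$ with a fixed vector in a tempered representation $\pi$ of $G$ takes its values in $N$.
\end{lem}
\begin{proof}
Since the affine line is connected, it suffices to show that $F$ is constant on each composition factor $E$. Suppose it is not. The polynomial $\det(F|_E)$ divides $\det F=1$, so it equals $1$. We can thus choose $g_n\in F(k)$ and scalars $c_n\to0$ such that $c_ng_n|_E$ converges to a non-zero singular map $A$.

By (A2) and compactness, $G$ has a closed orbit $Y\simeq G/Q$ in $\mathbb P(E)$. Let $m$ be a quasi-invariant probability measure on $Y$, and let $\kappa$ be the quasi-regular representation on $L^2(Y,m)$. By irreducibility and (A1), proper projective subspaces are $m$-null. Hence $g_ny\to Ay\in\mathbb P(AE)$ for almost all $y$. For any open neighborhood $O$ of $\mathbb P(AE)$, the Cauchy-Schwarz inequality gives
$$
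\la\kappa(g_n)1,1\ra\leq m(O)^{1/2}+m\{y\mid g_ny\notin O\}^{1/2}.
$$
The last term tends to $0$, and $m(O)$ can be made arbitrarily small. As bounded functions are dense, $\kappa(g_n)\to0$ weakly.

Let $0\leq f\in C_c(G)$. Since $Y$ is compact, $\kappa(f)$ is a compact operator. Herz's majorization principle \cite{He}, applied to $\lambda_G=\Ind_Q^G\lambda_Q$, says that $\|\lambda_G(h)\|\leq\|\kappa(h)\|$ for $0\leq h\in C_c(G)$. Therefore
$$
\|\pi(f)^*\pi(g_n)\pi(f)\|\leq\|\kappa(f)^*\kappa(g_n)\kappa(f)\|\to0.
$$
Letting $f$ run through an approximate identity, we see that $\pi(g_n)\to0$ weakly. This contradicts the existence of a fixed vector.
\end{proof}

Let $Z$ be the center of $N$. In characteristic zero, let $\bb V$ be its Zariski closure. In characteristic $p$, consider the Zariski closure of $\{z\in Z\mid z^p=1\}$. By a theorem of Tits \cite[B.2.5]{CGP} it has a largest vector subgroup $\bb V$, which contains every polynomial curve in it. In both cases $\bb V$ is a normal vector subgroup of $\bb G$. We fix coordinates $V\simeq k^l$ and identify $\hat V$ with $k^l$ by means of $\psi$. Note that the action of $G$ on $V$ need not be linear.

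\begin{lem}\label{lem:additive}
Suppose that $G$ has compact center. There is an integer $M\geq1$ such that, if $\pi$ is tempered and not $C_0$, some non-zero additive polynomial map $f\colon k\to V$ of degree at most $M$ has a fixed vector in $\pi$.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:mautner} and~\ref{lem:tempered}, $\pi|_N$ is not $C_0$. Let $Z=Z_1\subseteq Z_2\subseteq\cdots$ be the upper central series of $N$, and let $j$ be least such that $\pi|_{Z_j}$ is not $C_0$. Choose $g_n\to\infty$ in $Z_j$ with $\pi(g_n)\to T\neq0$.

Suppose $j>1$. If $g_n=b_nz_n$ along a subsequence, with $b_n\to b$ and $z_n\in Z$, then $z_n\to\infty$ and $\pi(z_n)\to\pi(b)^{-1}T\neq0$, which is impossible. So $g_n\to\infty$ modulo $Z$. Lemma~\ref{lem:mautner}, applied to $\bb N$, gives a polynomial curve in $Z_{j-1}$ with a fixed vector, again impossible. Thus $j=1$.

Lemma~\ref{lem:mautner}, applied to $\bb G$, now gives a polynomial curve $F$ in $Z$ of degree at most $M_0$ which fixes a vector $\xi\neq0$. In characteristic $p$, replace $F$ by its last non-constant power $F^{p^i}$; here $p^i<d$. Then $F$ lies in $V$, and its degree in the coordinates of $V$ is bounded by some $M$ independent of $\pi$.

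Let $f$ have least degree among the polynomial curves in $V$ fixing $\xi$. For $h\in k$, the polynomial $y\mapsto f(y+h)-f(y)-f(h)$ vanishes at $0$, has smaller degree, and its values fix $\xi$. So it is zero, and $f$ is additive.
\end{proof}

Let $\mc F$ be the finite dimensional space of additive polynomial maps $k\to V$ of degree at most $M$. For $0\neq f\in\mc F$, let $V_f\subseteq V$ be the closed normal subgroup of $G$ generated by $f(k)$. It is non-compact.

The maps $y\mapsto gf(y)g^{-1}$ are additive polynomials of bounded degree, whose coefficients are regular functions of $(g,f)$. By Lemma~\ref{lem:closed} we can therefore fix $k_0$ so that
$$
\mc I=\{(g,f,\chi)\in G\times\mc F\times\hat V\mid\chi\text{ is trivial on }gf(k)g^{-1}\}
$$
is $k_0$-closed. The stabilizers $G_\chi$ are $k_0$-closed too, as one sees by applying the lemma to $gf(y)g^{-1}-f(y)$ with $f$ running through the coordinate axes.

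\begin{prop}\label{prop:decay}
Suppose that $G$ has compact center. If $\pi$ is tempered and not $C_0$, then its spectral measure $\mu$ satisfies $\mu(V_f^\perp)>0$ for some $0\neq f\in\mc F$.
\end{prop}
\begin{proof}
Take $f$ from Lemma~\ref{lem:additive}. By quasi-invariance, $\mu\{\chi\mid(g,f,\chi)\in\mc I\}>0$ for every $g$. By Fubini's theorem, there is a set of $\chi$ of positive $\mu$-measure for which $\{g\mid(g,f,\chi)\in\mc I\}$ has positive Haar measure. The latter set is $k_0$-closed, so it equals $G$ by (A1). This means that $\chi\in V_f^\perp$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

We keep the notation of Section~\ref{sec:decay}. In the lemmas and the proposition of this section we assume that $A(G)=B_0(G)$. In particular, $G$ has compact center.

\begin{lem}\label{lem:finite}
The set $B=\bigcup_{f\neq0}V_f^\perp$ is the union of finitely many of the $V_f^\perp$.
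\end{lem}
\begin{proof}
The set $\Sigma=\{(f,\chi)\mid f\neq0,\ \chi\in V_f^\perp\}$ is Zariski locally closed over $k_0$. Its projection is $B$, which is therefore $\sigma$-compact. By (A1) and noetherian induction, $\Sigma$ is a finite union of non-empty sets $\bb X(k_0)$ with $\bb X$ smooth and irreducible. It suffices to show that each of them projects into a single $V_f^\perp$.

Let $\mu$ be the projection to $\hat V$ of a probability measure in the Lebesgue class of $\bb X(k_0)$. Let $\pi$ be induced from the representation of $V$ on $L^2(\mu)$. Then $\pi$ is tempered, and its spectral measure has the same $G$-invariant null sets as $\mu$. In particular, $\pi$ lies over $B$.

If $\pi$ were $C_0$, it would have an irreducible subrepresentation. Some orbit in $B$ would be dense in the support of its spectral measure, so it would be trivial on a non-compact group $V_f$. This is absurd. Hence $\mu(V_f^\perp)>0$ for some $f\neq0$, by Proposition~\ref{prop:decay}. The preimage of $V_f^\perp$ in $\bb X(k_0)$ is $k_0$-closed and has positive measure, so it is all of $\bb X(k_0)$.
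\end{proof}

Denote these finitely many groups $V_f$ by $V_1,\dots,V_r$, and put
$$
\Omega=\hat V\setminus B=\{\chi\in\hat V\mid\chi\text{ is non-trivial on every }V_j\}.
$$
This set is open and invariant. By Proposition~\ref{prop:decay} and our assumption,
\begin{align}\label{eq:tempered}
\text{every tempered representation over $\Omega$ is subregular.}
\end{align}
Applying this to $\Ind_V^G\chi$ and using (M2), we see that all orbits in $\Omega$ have positive measure. In particular there are only countably many.

\begin{lem}\label{lem:stabilizer}
If $\chi\in\Omega$, then $H=G_\chi$ is amenable and contains the image of no non-trivial cocharacter. If $k$ is non-archimedean, $H$ consists of compact elements.
\end{lem}
\begin{proof}
By \eqref{eq:tempered} and (M1), $H$ has only countably many tempered irreducible $\chi$-representations.

Let $k$ be archimedean. Then $H$ is real algebraic, so $H=L\ltimes U$ with $L$ reductive and $U\supseteq V$ unipotent. We show that $L$ is compact. Extend the differential of $\chi$ to an $L$-invariant functional on the Lie algebra of $U$. The associated Kirillov representation of $U$ is a $\chi$-representation, and by \cite{Du} it extends to a representation $\sigma$ of $\tilde L\ltimes U$ for a two-fold cover $\tilde L$ of $L$. If $L$ were non-compact, the unitary principal series of $\tilde L$ would provide uncountably many tempered irreducible $\tau$ for which $\tau\otimes\sigma$ descends to $H$. These tensor products are inequivalent, irreducible, tempered $\chi$-representations, a contradiction.

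Let $k$ be non-archimedean. By Lemma~\ref{lem:elliptic} it suffices to prove the last assertion. Suppose it fails. Since $H$ is $k_0$-closed, (A4) gives a non-trivial cocharacter over $k_0$ with values in $H$. We use the notation of (A3) for it.

The unipotent group $H_+V$ is closed by (A2), and elements of $a^nH_+V$ have the same eigenvalues as $a^n$. So $Q=\la a\ra\ltimes H_+V$ is a closed solvable subgroup in which $H_+V$ is open. As $\chi$ is $a$-invariant, it is trivial on $V\cap H_+$. For $|z|=1$ we thus get a character
$$
\chi_z(a^nuv)=z^n\chi(v),\qquad u\in H_+,\ v\in V,
$$
of $Q$, continuous by the open mapping theorem. The representation $\rho_z=\Ind_Q^H\chi_z$ is a tempered $\chi$-representation. It acts by right translation on functions with $\phi(qh)=\Delta(q)\chi_z(q)\phi(h)$, where $\Delta$ is a positive character of $Q$ independent of $z$.

Choose $K=K_+K_0K_-$ in $H$ so small that all $\chi_z$ are trivial on $K\cap Q$. Then $\phi\mapsto\phi(1)$ is a non-zero bounded functional on the $K$-fixed vectors of $\rho_z$. As in the theory of Jacquet modules, consider $T=e_K*\delta_a*e_K\in C_c(H)$, where $e_K$ is the Haar probability measure of $K$. Since $K_+\subseteq H_+$ and $a^{-1}K_0K_-a\subseteq K$, every $K$-fixed $\phi$ satisfies
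$$
(\rho_z(T)\phi)(1)=\int_K\phi(xa)\,dx=\phi(a)=\Delta(a)z\,\phi(1).
$$
Thus $\Delta(a)z\in\spec(\rho_z(T))$, and the image of $T$ in $C^*(H)/\bigcap_z\ker\rho_z$ has a circle in its spectrum. The irreducible representations of this quotient are tempered $\chi$-representations, so we have contradicted Lemma~\ref{lem:circle}.
\end{proof}

An irreducible representation over $\Omega$ lies over one orbit and is induced from an amenable stabilizer. It is therefore tempered, and \eqref{eq:tempered} gives that
\begin{align}\label{eq:irreducible}
\text{every irreducible representation over $\Omega$ is subregular.}
\end{align}

The second half of the next proof shows that certain square integrable representations have coefficients with compact support modulo $V$. For $p$-adic unipotent groups a result of this kind is due to van Dijk \cite{vD}.

\begin{lem}\label{lem:isolated}
If $k$ is non-archimedean, every irreducible representation $\pi$ over $\Omega$ is an open point of $\hat G$.
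\end{lem}
\begin{proof}
Let $\pi$ lie over $G\chi$. We first show that this orbit is open. Let $K$ be an open pro-$p$ subgroup of $G$. Countably many translates of $K\chi$ cover $G\chi$, so $K\chi$ has positive measure. Choose $K$-invariant compact open subgroups $\Lambda_n$ of $\hat V$ decreasing to $0$. Each compact open set $K\chi+\Lambda_n$ is a union of cosets of $\Lambda_n$ whose number is a power of $p$, so its measure lies in $p^{\Z}\vol(\Lambda_1)$. These measures decrease to a positive limit and are therefore eventually constant. Hence $K\chi=K\chi+\Lambda_n$ for large $n$.

Write $\pi=\Ind_H^G\tau$ with $H=G_\chi$. By (M1) it remains to show that $\tau$ is open among the irreducible $\chi$-representations of $H$. By \eqref{eq:irreducible}, (M1) and (M2), $\tau$ is contained in $\Ind_V^H\chi$, so it is square integrable modulo $V$. Take $H_n$ and $H'$ from Lemma~\ref{lem:elliptic}. The group $H/V$ is unimodular, so there is a formal degree $d_\tau>0$ with
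$$
\int_{H/V}|\la\tau(h)\xi,\xi\ra|^2\,dh=d_\tau^{-1}\qquad\text{whenever }\|\xi\|=1.
$$
Choose irreducible representations $\sigma_n$ of $H_nV$ occurring in $\tau$, such that $\sigma_n$ occurs in $\sigma_{n+1}$. They are finite dimensional, and we put
$$
t_n=\frac{\dim\sigma_n}{\vol(H_nV/V)}.
$$
Schur orthogonality on $H_nV/V$ gives $t_n\geq d_\tau$. Frobenius reciprocity gives $t_{n+1}\leq t_n$, with equality only if $\sigma_{n+1}$ is induced from $\sigma_n$. Both $\dim\sigma_n$ and $[H_nV:H_1V]$ divide the order of a finite quotient of $H_n$, so their prime-to-$p$ parts divide $[H:H']$. Thus the $t_n$ lie in finitely many cosets of $p^\Z$, and they are constant from some $n_0$ on.

Put $\sigma=\sigma_{n_0}$. We have shown that $\Ind_{H_{n_0}V}^{H_nV}\sigma$ is irreducible for all $n\geq n_0$. If $\tau'$ is an irreducible $\chi$-representation of $H$ containing $\sigma$, the inclusion of $\sigma$ extends to an intertwiner from each of these induced representations into $\tau'$, which is isometric by irreducibility. Hence $\tau'\simeq\Ind_{H_{n_0}V}^H\sigma$, and the same holds for $\tau$. So $\tau$ is the only irreducible $\chi$-representation containing $\sigma|_{H_{n_0}}$. As $H_{n_0}$ is compact and open, this is an open condition.
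\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The implication (2)$\Rightarrow$(1) follows from Proposition~\ref{prop:sufficient}. An irreducible representation which is non-trivial on every $V_j$ lies over $\Omega$, so (1)$\Rightarrow$(2) follows from \eqref{eq:irreducible}. Now let $k$ be non-archimedean.

(1)$\Rightarrow$(3). Given $\chi,\chi'\in\Omega$, choose a compact open subgroup $W$ of $V$ so large that $\chi+W^\perp$ and $\chi'+W^\perp$ lie in $\Omega$. It is enough to treat small $K$. So assume that $K$ normalizes $W$ and fixes $\chi|_W$ and $\chi'|_W$, and that both characters are trivial on $K\cap W$. Then $\chi|_W$ and $\chi'|_W$ extend to characters $\eta,\eta'$ of $KW$ trivial on $K$. Let $e,e'\in C_c(G)$ be the projections onto the corresponding eigenvectors. They are equal or orthogonal, and we let $q$ be their supremum.

An irreducible representation which is non-zero on $q$ lies over $\Omega$. By Lemma~\ref{lem:isolated}, the separable unital algebra $qC^*(G)q$ has discrete spectrum, so it is finite dimensional. It contains the functions $e*\delta_g*e'$, which are supported on the double cosets $(KW)g(KW)$. Hence $e*\delta_g*e'=0$ for $g$ outside a compact set. This function is the image of the measure $\overline{\eta(x)\eta'(x')}\,dx\,dx'$ under $(x,x')\mapsto xgx'$. It can vanish only if there are $x,x'\in KW$ with $xgx'=g$ and $\eta(x)\eta'(x')\neq1$. Taking $v,v'\in W$ with $x\in Kv$ and $x'\in v'K$, we obtain (3).

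(3)$\Rightarrow$(1). Let $V$ and $V_j$ be any subgroups as in (3), and let $\pi$ be $C_0$. It has no $V_j$-fixed vectors, so it lies over the set of $\chi$ which are non-trivial on every $V_j$. For each such $\chi$ take $W$ as in (3) with $\chi'=\chi$. The open sets $\chi+W^\perp$ cover the set in question, so the eigenspaces
$$
\{\xi\mid\pi(w)\xi=\chi(w)\xi\text{ for all }w\in W\}
$$
span a dense subspace. Each is invariant under an open subgroup of $G$, so the vectors $\xi$ fixed by some compact open subgroup $K$ are dense in it. For such $\xi$, the function $\phi(g)=\la\pi(g)\xi,\xi\ra$ is $K$-bi-invariant and satisfies $\phi(vgv')=\chi(v)\chi(v')\phi(g)$ for $v,v'\in W$. By (3) it has compact support, so $\xi$ generates a subregular representation. Hence $\pi$ is subregular.
\end{proof}

We end this section with a restriction on split tori. For a cocharacter $\nu$ of $\bb G$, write $V=V_+\times V_0\times V_-$ as in (A3).

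\begin{prop}\label{prop:cocharacter}
If $\nu$ is non-trivial, then some $V_j$ is contained in $V_+V_-$. If moreover $k$ is non-archimedean, some $V_j$ is contained in $V_+$ or in $V_-$.
\end{prop}
\begin{proof}
Each $V_j$ is topologically generated by polynomial curves. So if its projection to a product of some of the three factors is non-trivial, this projection is unbounded. Its annihilator in the dual of that product is then a closed non-open subgroup, hence a null set.

If no $V_j$ lies in $V_+V_-$, we can thus find $\chi\in\Omega$ trivial on $V_+V_-$. It is fixed by $\nu$, contradicting Lemma~\ref{lem:stabilizer}.

Let $k$ be non-archimedean, and suppose no $V_j$ lies in $V_+$ or in $V_-$. For almost all $(\chi_+,\chi_0,\chi_-)\in\hat V$, both $\chi=(\chi_+,\chi_0,1)$ and $\chi'=(1,\chi_0,\chi_-)$ lie in $\Omega$. Fix such a triple, and take $W$ from condition (3), which we proved for these $V_j$. Choose $K=K_+K_0K_-$ in $G$ with each $\chi_\epsilon$ trivial on $K\cap V_\epsilon$. Then $Ka^nK=K_+(K_0a^n)K_-$ for $n\geq0$, while for $v,v'\in W$,
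$$
va^nv'=(v_+\,a^nv'_+a^{-n})\,(v_0v'_0\,a^n)\,(a^{-n}v_-a^n\,v'_-).
$$
For large $n$, uniformly in $v,v'$, the elements $a^nv'_+a^{-n}$ and $a^{-n}v_-a^n$ lie in $K$. By uniqueness of the factorization, $va^nv'\in Ka^nK$ then forces $v_+,\,v_0v_0',\,v'_-\in K$, whence $\chi(v)\chi'(v')=1$. Since $a^n\to\infty$, this contradicts (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:amenable}]
Let $\Delta_j(g)$ be the factor by which conjugation by $g$ scales Haar measure on $V_j$, and put $G^1=\bigcap_j\ker\Delta_j$. If $\nu$ is a non-trivial cocharacter, then $\nu(\varpi)$ or its inverse contracts some $V_j$, so $\nu(\varpi)\notin G^1$. By (A4), $G^1$ consists of compact elements. It is amenable by Lemma~\ref{lem:elliptic}, and $G/G^1$ is abelian.
\end{proof}

\section{Parabolic subgroups}\label{sec:parabolic}

We now turn to Theorem~\ref{thm:parabolic}, which is the combination of the three propositions below. From here on $\bb G$ is absolutely almost simple and $\bb P=\bb L\ltimes\bb N$ is a Levi decomposition of a proper parabolic subgroup. Let $\bb S\subseteq\bb L$ be a maximal split torus. Take absolute roots with respect to a maximal torus containing $\bb S$, ordered compatibly with a minimal parabolic $k$-subgroup inside $\bb P$. Let $\theta$ be the highest root and, if there are two root lengths, $\theta_s$ the highest short root. The characteristic is \emph{special} if it equals the ratio of the squared root lengths.

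Over a non-archimedean field, the tables in \cite[Section~4]{Ti} show that the groups of rank one are, up to central isogeny:
\begin{enumerate}
\item[(a)] $\SL_2(D)$, for a central division algebra $D$;
\item[(b)] groups of type ${}^2\!A_2$, ${}^2\!A_3$, $D_4$, $D_5$, in which the simple roots non-trivial on $\bb S$ are those not orthogonal to $\theta$;
\item[(c)] the unitary groups of isotropic hermitian forms in $2$ or $3$ variables over the quaternion division algebra, of types $C_2$ and $C_3$.
\end{enumerate}
The groups of rank two with two root lengths are the split groups of types $B_2$ and $G_2$ and the non-split groups of types $B_3$, $C_4$, $C_5$. For the last two, the simple roots non-trivial on $\bb S$ are $\alpha_2$ and $\alpha_4$. Every group of type $G_2$ is split. Recall also that central isogenies restrict to isomorphisms on $\bb N$.

\begin{prop}
If $A(P)=B_0(P)$, then $\bb P$ is one of the groups listed in Theorem~\ref{thm:parabolic}.
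\end{prop}
\begin{proof}
Let $\nu$ be a non-trivial cocharacter of $\bb S$. Apply Proposition~\ref{prop:cocharacter} to $\bb P$, and let $\bb M$ be the identity component of the Zariski closure of a group $V_j\subseteq V_+V_-$. It is a non-trivial unipotent normal subgroup of $\bb P$ meeting the centralizer of $\nu$ trivially. Over an algebraic closure, $\bb M$ is a product of positive root groups \cite[14.4]{Bo}. One of greatest height, say $\bb U_\gamma$, commutes with all positive root groups. By Chevalley's commutator relations, either $\gamma=\theta$, or the characteristic is special and $\gamma=\theta_s$. Moreover $\la\gamma,\nu\ra\neq0$.

As $\nu$ was arbitrary, there are two possibilities. Either the rank is one, and then $\bb P$ is minimal. Or the characteristic is special, the rank is two, and $\theta,\theta_s$ are linearly independent on $\bb S$. In the second case $P$ is amenable by Corollary~\ref{cor:amenable}, so $\bb P$ is again minimal. Types $C_4$ and $C_5$ are excluded because $\theta-\theta_s=\alpha_1$ is trivial on $\bb S$.

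It remains to exclude $\Sp_4$, and $\SL_2(D)/\mu_m$ with $m\mid n$, in characteristic $2$. In each case we find a normal vector subgroup $U$ on which $P$ acts linearly, with all orbits in $\hat U$ null. By (A2) and (M2), $\lambda_P$ then has no irreducible subrepresentation, so \eqref{eq:q1} fails. Note that the squares form a null set in $k$.

For $\Sp_4$ take $U=U_\theta$. The character $\theta$ is divisible by $2$, so $P$ acts through squares. For $\SL_2(D)/\mu_m$ take $U=N\simeq D$, and identify $\hat U$ with $D$ using the reduced trace. The group
\begin{align}\label{eq:levi}
\bb L=\{(x,y)\in\GL_1(D)^2\mid\Nrd(xy)=1\}/\mu_m
\end{align}
acts on $\hat U$ by $c\mapsto ycx^{-1}$. If $m\mid n$, then $\Nrd(x)$ defines a character $\omega$ of $\bb L$, and the action multiplies $\Nrd(c)$ by $\omega^{-2}$. Since $\Nrd$ is a submersion on $D\setminus\{0\}$, all orbits are null.
\end{proof}

\begin{prop}
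The groups in Theorem~\ref{thm:parabolic}(1) satisfy $A(P)=B_0(P)$.
\end{prop}
\begin{proof}
Let $V\subseteq N$ be the group of the largest relative root. It is central in $N$, and $V$ and $N/V$ are vector spaces on which $L$ acts linearly. The quotient $L/S$ is compact, and $S$ acts on $V$ by a non-trivial character. Hence $P_\chi/N$ is compact for all non-trivial $\chi\in\hat V$.

We apply Lemma~\ref{lem:open-orbits} with $r=1$, where $V_1=V$ unless stated otherwise. Regard $\chi$ as a linear form on $V$. By the Stone-von Neumann theorem it suffices to check, for $\chi$ non-zero on $V_1$, that $L\chi$ is open and that the alternating form $\chi([\cdot,\cdot])$ on $N/V$ is non-degenerate.

Suppose $\operatorname{char}k=0$. The Killing form identifies $\chi$ with an element $Y\neq0$ of the lowest relative root space. There is an $\mf{sl}_2$-triple $(X,H,Y)$ with $X\in\operatorname{Lie}V$ and $H\in\operatorname{Lie}L$. As $H$ is diagonalizable over $k$, it lies in $\operatorname{Lie}S$. So the eigenspaces of $\operatorname{ad}H$ satisfy $\mf g_0=\operatorname{Lie}L$, $\mf g_1\simeq N/V$ and $\mf g_2\simeq V$. By $\mf{sl}_2$-theory, $\operatorname{ad}Y$ maps $\mf g_0$ onto $\mf g_{-2}$ and maps $\mf g_1$ bijectively onto $\mf g_{-1}$. These are the two required statements.

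In characteristic $p$ we go through the list.

(a) Here $N=V$, and $\bb L$ is given by \eqref{eq:levi} with $m\mid2n$. Over an algebraic closure, the orbit of $c\in D\setminus\{0\}$ is the open set of invertible matrices, and the stabilizer scheme is
$$
\{x\in\GL_n\mid\det(x)^2=1\}/\mu_m.
$$
Its quotient by the image of $\SL_n$ is the cokernel of the $n$-th power map $\mu_m\to\mu_2$. So it is smooth unless $p=2$ and $m\mid n$. Outside that case the orbit map is smooth, and $L\chi$ is open.

(b) Here $\bb V=\bb U_\theta$, and the other roots of $\bb N$ are the $\beta$ with $\la\theta,\beta^\vee\ra=1$. They are paired by $\beta\mapsto\theta-\beta$ with structure constants $\pm1$, so the form is non-degenerate. The group $\bb L$ acts on $\bb V$ by $\theta$, which has non-zero differential because $\la\theta,\beta^\vee\ra=1$. So $L\chi$ is open.

(c) It is enough to consider the simply connected group, since passing to the adjoint group preserves invariant subspaces of $V$ and can only enlarge orbits. Let $D$ be the quaternion algebra. Then $V=\{x\in D\mid\bar x=-x\}$, and $D^\times\subseteq L$ acts by $x\mapsto gx\bar g$. The quotient $N/V$ is $0$ or $D$, with commutator $[w,w']=w\bar w'-w'\bar w$ up to a non-zero scalar. Take the invariant subspace $V_1=\{z-\bar z\mid z\in D\}$, and write $\chi(x)=\Trd(cx)$ with $c\in D$. Then
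$$
\chi(z-\bar z)=\Trd((c-\bar c)z),
$$
so $\chi$ is non-zero on $V_1$ exactly when $c-\bar c$ is invertible. In that case the form $\chi([w,w'])=\Trd((c-\bar c)w\bar w')$ is non-degenerate. An element $z\in D=\operatorname{Lie}D^\times$ acts on $V$ by $x\mapsto zx-\overline{zx}$, and $\Trd((c-\bar c)zx)$ vanishes for all $z$ only if $x=0$. So the orbit map of $\chi$ is a submersion.
\end{proof}

\begin{prop}\label{prop:rank-two}
The groups in Theorem~\ref{thm:parabolic}(2) and (3) satisfy $A(P)=B_0(P)$.
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:open-orbits} with $r=2$, taking the groups $N$ and $V$ of that lemma to be equal. Only its first condition has to be checked.

\emph{Types $B_2$ and $B_3$ in characteristic $2$.} The adjoint group is the special orthogonal group of the sum of two hyperbolic planes and an anisotropic quadratic space $(Y,q)$ of dimension $1$ or $3$. The polar form $b$ of $q$ has a one-dimensional radical $R$. Let $V\simeq k\times Y\times k$ be the unipotent radical of the stabilizer of the isotropic line fixed by $P$. Then $P/V\simeq L\ltimes Y$, where $y\in Y$ acts by
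$$
(z,x,s)\mapsto(z+b(x,y)+sq(y),\ x+sy,\ s).
$$
The group $L$ acts through $k^\times\times k^\times\times\SO(q)$, by
$$
(t_1,t_2,h)\cdot(z,x,s)=(t_1t_2z,\ t_1hx,\ t_1t_2^{-1}s),
$$
and $\SO(q)$ fixes $R$ pointwise. The homomorphism $(t_1,t_2)\colon L\to k^\times\times k^\times$ has compact kernel. It is a submersion: this is clear for the adjoint groups, and for $\Spin_7$ it holds because the corresponding weights $e_1,e_2$ belong to the basis $e_1,e_2,\frac12(e_1+e_2+e_3)$ of the weight lattice.

The subgroups $V_1=k\times0\times0$ and $V_2=0\times R\times0$ are normal in $P$. Write a linear form on $V$ as $\chi=(c,\xi,c')$ with $\xi\in Y^*$. It is non-zero on $V_1$ and $V_2$ when $c\neq0$ and $\xi|_R\neq0$, which we assume. Composition with $y\in Y$ turns it into
\begin{align}\label{eq:orthogonal}
\big(c,\ \xi+c\,b(\cdot,y),\ c'+\xi(y)+c\,q(y)\big).
\end{align}
The differential at $0$ is $y\mapsto(0,c\,b(\cdot,y),\xi(y))$. It is injective, so by dimension its image is the annihilator of $V_1V_2$. Moreover $L$ scales $c$ and $\xi|_R$ by $t_1t_2$ and $t_1$. Hence the orbit map is a submersion, and $P\chi$ is open.

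An element of $L\ltimes Y$ fixing $\chi$ has $t_1=t_2=1$, so its component in $L$ stays in a compact set. Since $q$ is anisotropic, $|q(y)|$ is comparable to $\|y\|^2$, and the last entry of \eqref{eq:orthogonal} shows that $y$ is bounded too. Thus $P_\chi/V$ is compact.

\emph{Type $G_2$ in characteristic $3$.} Let $\alpha$ be the short and $\beta$ the long simple root, and put
$$
V=U_{\alpha+\beta}\,U_{2\alpha+\beta}\,U_{3\alpha+\beta}\,U_{3\alpha+2\beta},
$$
with coordinates $(v_1,v_2,v_3,v_4)$. All terms with coefficient $\pm3$ disappear from the commutator relations. What remains says that $V$ is abelian, that $t\in U_\alpha$ acts by $v_2\mapsto v_2\pm2tv_1$, and that $u\in U_\beta$ acts by $v_4\mapsto v_4\pm uv_3$, the other coordinates being fixed. So $V_1=U_{2\alpha+\beta}$ and $V_2=U_{3\alpha+2\beta}$ are normal in $P$.

Consider the linear forms $(c_1,c_2,c_3,c_4)$ with $c_2c_4\neq0$. The roots $2\alpha+\beta$ and $3\alpha+2\beta$ are a basis of the character lattice, so $S$ acts simply transitively on the pairs $(c_2,c_4)$. The groups $U_\alpha$ and $U_\beta$ translate $c_1$ by $\pm2tc_2$ and $c_3$ by $\pm uc_4$. Hence $P/V$ acts simply transitively on this open set of linear forms.
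\end{proof}

\section{Concluding remarks}\label{sec:concluding}

For the Borel subgroup of $G_2$ in characteristic $3$, the proof of Proposition~\ref{prop:rank-two} exhibits a conull orbit with stabilizer $V$. By (M1) and (M2), the regular representation of this group is a multiple of a single irreducible representation.

The equality \eqref{eq:q1} passes in both directions between a group and an open subgroup of finite index \cite[Section~5]{Kn2}. So Theorem~\ref{thm:parabolic} contains \cite[Theorem~3]{Kn1}, with $\SO_0(3,1)$ viewed as $\PGL_2(\C)$. For the same reason, Theorem~\ref{thm:general} decides \eqref{eq:q1} for the $k$-points of any affine group scheme of finite type: one applies it to the identity component of their Zariski closure.

Condition (2) itself can fail without connectedness. The group $(k\rtimes k^\times)^2\rtimes\Z/2\Z$, where $\Z/2\Z$ exchanges the factors, satisfies \eqref{eq:q1} by Lemma~\ref{lem:open-orbits}. But if $\pi$ is the infinite dimensional irreducible representation of $k\rtimes k^\times$, then the representation induced from $\pi\otimes1$ is irreducible, faithful and not $C_0$.

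Condition (3) and Corollary~\ref{cor:amenable} have been established only over non-archimedean fields. Our proofs of necessity also depend on the algebraic structure, and they do not decide whether every locally compact group satisfying \eqref{eq:q1} is amenable.

\end{document}
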